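\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\Lop}{\mathcal L}
\newcommand{\z}{\mathfrak z}
\newcommand{\cc}{\mathfrak c}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\hs}[1]{\lVert #1\rVert_{\mathrm{HS}}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\title{All traces on the weak Weyl ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We determine all traces on the weak Weyl ideal over the class of all real or complex Banach spaces. Each of them is singular and spectral, and restriction to Hilbert space is a bijection onto the traces on the weak trace class. For an arbitrary symmetric sequence ideal, every Hilbert space trace extends to the corresponding Weyl ideal. The extension is unique for all Lorentz ideals, but not in general. Uniqueness also fails for the weak trace class when Weyl numbers are replaced by approximation numbers.
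\end{abstract}
\maketitle

\section{Introduction and main results}
Problem~16 of Pietsch \cite{Pietsch2023} asks for a nonzero trace on the ideal of Banach space operators whose Weyl numbers are $O(1/n)$. Such traces were recently constructed by Ara\'ujo, Pellegrino, Raposo and Santos \cite{APRS}. We find all traces on this ideal, continuous or not. We also decide the existence problem for every other rate of decay.

Throughout, $X$ and $Y$ are Banach spaces over $\K=\R$ or $\C$. We write $\Lop(X,Y)$ and $\mathcal F(X,Y)$ for the bounded and the finite-rank operators, and $\A(X)=\A(X,X)$ for an operator ideal $\A$. A \emph{trace} on $\A$ is a family of linear functionals $\tau_X\colon\A(X)\to\K$, one for each $X$, such that
\[
 \tau_X(BA)=\tau_Y(AB)\qquad(A\in\A(X,Y),\ B\in\Lop(Y,X)).
\]
It is \emph{singular} if it vanishes on finite-rank operators. The approximation numbers and the Weyl numbers of $T\in\Lop(X,Y)$ are
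\begin{align*}
 a_n(T)&=\inf\{\norm{T-F}:\rank F<n\},\\
 x_n(T)&=\sup\{a_n(TA):A\in\Lop(\ell_2,X),\ \norm A\le1\}.
\end{align*}
Let $\Pi_2$ be the ideal of $2$-summing operators, with norm $\pi_2$, and put
\[
 a_n(T\mid\Pi_2)=\inf\{\pi_2(T-F):\rank F<n\}.
\]

Denote by $\xi^*$ the nonincreasing rearrangement of $|\xi|$. A \emph{sequence ideal} is a nonzero linear subspace $\z\subseteq c_0$ which contains $\eta$ whenever $\eta^*\le\xi^*$ for some $\xi\in\z$. Its \emph{Weyl ideal} is
\[
 \W_\z(X,Y)=\{T\in\Lop(X,Y):(x_n(T))_{n\ge1}\in\z\}.
\]
The choice $\z=\ell_{1,\infty}$ gives the \emph{weak Weyl ideal} $\W$, with quasi-norm $\norm T_\W=\sup_nnx_n(T)$. The component $\W(\ell_2)$ is the weak trace class, which contains $D=\operatorname{diag}(1/n)$. A trace on $\W$ is \emph{bounded} if $|\tau_X(T)|\le C\norm T_\W$ with $C$ independent of $X$ and $T$.

If $X$ is complex and $x_n(T)\to0$, then $T\in\Lop(X)$ is strictly singular, hence a Riesz operator (see the proof of \cite[Lemma~1]{APRS}). Let $\lambda_n(T)$ be its nonzero eigenvalues, listed with algebraic multiplicity by nonincreasing modulus and padded with zeros. As in \cite{APRS}, put $\mu_n(T)=\lambda_n(T)$ over $\C$ and $\mu_n(T)=\operatorname{Re}\lambda_n(T_\C)$ over $\R$, where $T_\C$ is the complexification.

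Let $I_k=\{2^k,\ldots,2^{k+1}-1\}$. With $\z$ we associate the space
\[
 \cc=\{(c_k)_{k\ge0}:\text{there is }\xi\in\z\text{ with }|c_k|\le2^k\xi^*_{2^k}\text{ for all }k\}.
\]
For $\z=\ell_{1,\infty}$ we get $\cc=\ell_\infty$. The space $\cc$ is solid and invariant under both shifts. A nonincreasing sequence $\xi\ge0$ lies in $\z$ if and only if $(2^k\xi_{2^k})_k\in\cc$. Write $S_+c=(0,c_0,c_1,\ldots)$, and call a linear functional $\theta$ on $\cc$ \emph{shift-invariant} if $\theta\circ S_+=\theta$. For $c\in\cc$, define $D_c\in\W_\z(\ell_2)$ by $D_ce_n=2^{-k}c_ke_n$ for $n\in I_k$.

The Hilbert space theory is well understood. By Pietsch's correspondence \cite{Pietsch2014}, the formula
\begin{equation}\label{eq:corr}
 \theta(c)=\tau(D_c)
\end{equation}
gives a bijection from the traces $\tau$ on $\W_\z(\ell_2)$ onto the shift-invariant functionals $\theta$ on $\cc$. (The real case follows by complexification.) By \cite{DFWW}, a nonzero trace on $\W_\z(\ell_2)$ exists exactly when $\z$ is not \emph{stable under arithmetic means}. Stability means that $(\frac1n\sum_{j\le n}\xi_j^*)_n\in\z$ for all $\xi\in\z$.

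We call $\z$ \emph{logarithmically closed} if it contains every $\eta$ such that, for some $\xi\in\z$, $\prod_{j\le n}\eta^*_j\le\prod_{j\le n}\xi^*_j$ for all $n$. Quasi-Banach sequence ideals have this property \cite[Proposition~3.2]{Kalton}. Extending work of Kalton \cite{Kalton}, Sukochev and Zanin \cite[Theorem~8]{SZ} proved that all traces on $\W_\z(\ell_2)$ are then given by eigenvalues. They also showed that otherwise some $T\in\W_\z(\ell_2)$ has $(\lambda_n(T))\notin\z$. For the weak trace class, see also \cite{SSUZ}.

Over all Banach spaces, White \cite{White} showed that the sum of the eigenvalues is a trace on $\W_{\ell_1}$. Pietsch \cite{Pietsch2017,Pietsch2023} built traces from dyadic finite-rank representations on several subideals of $\W$. The traces of \cite{APRS} are Dixmier traces, that is, extended limits of $(\log N)^{-1}\sum_{n\le N}\mu_n(T)$. N\'u\~nez-Alarc\'on, Pellegrino and Serrano-Rodr\'iguez \cite[Theorem~D]{NPS} then proved that partial sums of eigenvalues are additive up to a bounded error, both on $\W$ and on the weak entropy ideal. Their estimate implies that formula \eqref{eq:spectral} below defines a trace on $\W$ for every shift-invariant $\theta$. Our first theorem gives the converse: there are no other traces.

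\begin{maintheorem}\label{thm:A}
Over $\R$ and over $\C$, the traces on $\W$ are exactly the families
\begin{equation}\label{eq:spectral}
 \tau_X(T)=\theta\Big(\Big(\sum_{n\in I_k}\mu_n(T)\Big)_{k\ge0}\Big),
\end{equation}
where $\theta$ is a shift-invariant linear functional on $\ell_\infty$. The functional $\theta$ is determined by $\tau$, and $\tau$ is bounded if and only if $\theta$ is. Thus every trace on $\W$ is singular and spectral, and every trace on the weak trace class has exactly one extension to $\W$.

Moreover, for $T\in\W(X)$ and $a\in\K$, the equality $\tau_X(T)=a\,\tau_{\ell_2}(D)$ holds for all traces $\tau$ on $\W$ if and only if $\sum_{n\le N}\mu_n(T)=a\log N+O(1)$.
\end{maintheorem}

For general $\z$, uniqueness will be proved under the Hardy-type condition
\begin{equation}\tag{H}\label{eq:H}
 \Big(\sum_{l\ge0}2^{-l/2}|c_{k+l}|\Big)_{k\ge0}\in\cc\qquad\text{for all }c\in\cc,
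\end{equation}
convergence of the series being part of the condition. Existence requires no hypothesis.

\begin{maintheorem}\label{thm:B}
Let $\z$ be any sequence ideal over $\R$ or $\C$.
\begin{enumerate}
\item[(i)] Every trace on $\W_\z(\ell_2)$ extends to a trace on $\W_\z$.
\item[(ii)] The ideal $\W_\z$ supports a nonzero trace if and only if $\z$ is not stable under arithmetic means.
\item[(iii)] If $\z$ is logarithmically closed, then \eqref{eq:spectral} defines such an extension, with $\theta$ given by \eqref{eq:corr}.
\item[(iv)] If $\z$ satisfies \eqref{eq:H}, then the extension is unique, and
\[
 \W_\z=\{T\in\Pi_2:(n^{-1/2}a_n(T\mid\Pi_2))_{n\ge1}\in\z\}.
\]
\end{enumerate}
In particular, let $\z=\ell_{p,q}$ be a Lorentz space, $0<p<\infty$, $0<q\le\infty$. Then restriction to $\ell_2$ is a bijection between the traces on $\W_\z$ and those on $\W_\z(\ell_2)$, and all traces on $\W_\z$ are spectral.
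\end{maintheorem}

The hypothesis in (iii) is optimal, by the result of \cite{SZ} quoted above. Part (iv) shows that
\[
 \W=\{T\in\Pi_2:\sup_n\sqrt n\,a_n(T\mid\Pi_2)<\infty\}.
\]
Consequently, the subideal of Pietsch described in the introduction of \cite{APRS}, which lies between the two sides, is in fact all of $\W$.

It is natural to ask whether the extension is unique for every $\z$, and whether Theorem~\ref{thm:A} holds for the smaller ideal
\[
 \A_{1,\infty}=\{T:\sup_nna_n(T)<\infty\},
\]
which has the same Hilbert space component as $\W$. Both answers are negative.

\begin{maintheorem}\label{thm:C}
The following statements hold over $\R$ and over $\C$.
\begin{enumerate}
\item[(i)] There is a logarithmically closed sequence ideal $\z$ such that $\W_\z$ supports a nonzero trace vanishing on $\W_\z(\ell_2)$.
\item[(ii)] The ideal $\A_{1,\infty}$ supports a nonzero trace that vanishes on the weak trace class and satisfies $|\tau_X(T)|\le C\sup_nna_n(T)$.
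\end{enumerate}
Neither trace is spectral.
\end{maintheorem}

We do not obtain a necessary and sufficient condition on $\z$ for uniqueness.

The first obstacle in the proofs is that Weyl numbers do not come with finite-rank approximants. We produce them by nearly maximizing $|\det(I+TW)|$ over finite-rank $W$ in a ball of $\Pi_2$. Extremal determinants are a classical tool for comparing $s$-numbers; Ullrich \cite{Ullrich} recently combined them with Schur complements to obtain approximants in the operator norm. Once the approximants are available, traces are defined by Pietsch's dyadic method, and Jensen's formula relates them to eigenvalues, in the spirit of \cite{Kalton,APRS,NPS}.

For uniqueness, we transfer an operator to an $\ell_1$-sum of Euclidean spaces. There Grothendieck's inequality and property~(T) show that it is diagonal modulo commutators. Representations of the same kind were used on $\ell_p$-spaces by Ozawa \cite{Ozawa}. Theorem~\ref{thm:C} rests on random spaces with few operators, which go back to Gluskin \cite{Gluskin} and Szarek \cite{Szarek}. Mankiewicz \cite{Mankiewicz} used such spaces to construct characters on $\Lop(X)$, and Pietsch obtained a trace from the character of the Argyros--Haydon space (see \cite{Pietsch2023,NPS}).

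\section{Auxiliary results}
We use the following standard facts; see \cite{DJT,Konig,Pietsch1987}. First,
\begin{equation}\label{eq:basic}
\begin{gathered}
 x_{i+j-1}(S+T)\le x_i(S)+x_j(T),\qquad x_{i+j-1}(ST)\le x_i(S)x_j(T),\\
 x_j(T)\le j^{-1/2}\pi_2(T),
\end{gathered}
\end{equation}
and $x_n(T)=0$ if and only if $\rank T<n$. Between Hilbert spaces, $x_j=a_j$ is the $j$-th singular value and $\pi_2$ is the Hilbert--Schmidt norm $\hs\cdot$. Every $T\in\Pi_2$ factors through a Hilbert space as $T=AB$, with $\norm A\le1$ and $\pi_2(B)\le\pi_2(T)$. If $\rank T\le m$, this space can be taken to be $\ell_2^m$. By Grothendieck's theorem, $\pi_2(T)\le K_G\norm T$ for operators from $\ell_1$ to a Hilbert space.

For Riesz operators, Pietsch's Weyl inequality reads
\begin{equation}\label{eq:weyl}
 \prod_{j\le m}|\lambda_j(T)|\le(2e)^{m/2}\prod_{j\le m}x_{\lceil j/2\rceil}(T)\qquad(m\in\N).
\end{equation}
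Put $\kappa_m(T)=\sum_{j\le m}x_j(T)$. Then \eqref{eq:weyl} implies
\begin{equation}\label{eq:weylsum}
 \sum_{j\le m}|\lambda_j(T)|\le2\sqrt{2e}\,\kappa_m(T).
\end{equation}
For real operators we use the inequality
\begin{equation}\label{eq:complex}
 x_{2n-1}(T_\C)\le2x_n(T)
\end{equation}
from \cite[Section~3]{APRS}. The letter $C$ denotes constants that may change from line to line.

\begin{lemma}\label{lem:approx}
Let $T\in\Lop(X,Y)$ and $n\in\N$.
\begin{enumerate}
\item[(a)] There is $F\in\mathcal F(X,Y)$ with $\rank F\le2n$ and
\[
 x_j(T-F)\le45\sqrt{n/j}\;x_n(T)\qquad(1\le j\le n).
\]
\item[(b)] If $\sigma=\sqrt n\,x_n(T)+\sum_{j>n}j^{-1/2}x_j(T)$ is finite, there is $F\in\mathcal F(X,Y)$ with $\rank F\le2n$ and $\pi_2(T-F)\le330\,\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $x_n(T)=0$, take $F=T$. Assume $x_n(T)>0$. A \emph{test pair} consists of operators $A\colon\ell_2^d\to X$ and $B\colon Y\to\ell_2^d$, for some $d\in\N$, with $\norm A\le1$ and $\pi_2(B)\le1$. Let $s_i$ be the singular values of $BTA$, padded with zeros. By \eqref{eq:basic},
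\begin{equation}\label{eq:test}
 s_{2i}\le s_{2i-1}\le i^{-1/2}x_i(T).
\end{equation}
For $u>0$ and $m\in\N\cup\{\infty\}$, let
\[
 \Delta_m(u)=\sup\{|\det(I+TW)|:W\in\mathcal F(Y,X),\ \rank W\le m,\ \pi_2(W)\le u\}.
\]
Then
\begin{equation}\label{eq:Delta}
 \Delta_m(u)=\sup\Big\{\prod_{i\le m}(1+us_i):(A,B)\text{ a test pair}\Big\}.
\end{equation}
Indeed, each competitor has the form $W=uAB$ for a test pair with $d\le m$. Weyl's matrix inequality gives $|\det(I+TW)|=|\det(I+uBTA)|\le\prod_i(1+us_i)$. Conversely, by the singular value decomposition, composing $A$ and $B$ with suitable contractions turns $BTA$ into $\operatorname{diag}(s_i)_{i\le\min(m,d)}$.

In both cases considered below, $1\le\Delta_m(u)<\infty$ by \eqref{eq:test}. Choose a competitor $W$ with $|\det(I+TW)|\ge\frac12\Delta_m(u)$. Then $I+TW$ is invertible. Put $R=(I+TW)^{-1}T$, so that
\[
 T-R=TWR,\qquad I+T(W+W')=(I+TW)(I+RW').
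\]
Hence every $W'\in\mathcal F(Y,X)$ with $\rank W'\le j$ and $\pi_2(W')\le v$ satisfies
\begin{equation}\label{eq:variation}
 |\det(I+RW')|\le\frac{2\Delta_{m+j}(u+v)}{\Delta_m(u)}.
\end{equation}

(a) Take $m=2n$ and $u=\sqrt n/x_n(T)$, and let $F=TWR$. Fix $j\le n$ and put $v=uj/n$. For $i\le2n$ we have $1+(u+v)s_i\le(1+j/n)(1+us_i)$. For $i>2n$, \eqref{eq:test} gives $1+(u+v)s_i\le3$. By \eqref{eq:Delta}, the right side of \eqref{eq:variation} is at most $2(3e^2)^j\le45^j$.

Let $0\le s<x_j(R)$, and choose a contraction $A\colon\ell_2\to X$ with $a_j(RA)>s$. Start with $M_1=\ell_2$. Given a closed subspace $M_i$ of codimension $i-1<j$, we have $\norm{RA|_{M_i}}>s$. So there is a norm-one $f_i\in Y^*$ such that $f_iRA|_{M_i}$ has norm greater than $s$. Let $h_i\in M_i$ be the unit vector at which this functional attains its norm, and let $M_{i+1}=M_i\ominus h_i$ be its kernel.

The vectors $h_1,\ldots,h_j$ are orthonormal, and the matrix $(f_i(RAh_l))_{i,l\le j}$ is triangular with diagonal entries greater than $s$. The operator
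\[
 W'=vj^{-1/2}\sum_{i\le j}f_i(\cdot)\,Ah_i
\]
has $\pi_2(W')\le v$. Thus \eqref{eq:variation} gives $(1+vsj^{-1/2})^j\le45^j$, and
\[
 s\le45\sqrt j/v=45\sqrt{n/j}\,x_n(T).
\]
Since $R=T-F$, this proves (a).

(b) Take $m=\infty$, $u=n/\sigma$ and $v=1/\sigma$. By \eqref{eq:test}, $\sum_{i>2n}s_i\le2\sigma$. We have
\[
 1+(u+v)s_i\le(1+us_i)\min\{1+1/n,\ e^{vs_i}\}.
\]
Use the first bound for $i\le2n$ and the second for $i>2n$. It follows that the right side of \eqref{eq:variation} is at most $2e^4<110$, for every $j$.

Let $y_1,\ldots,y_d\in X$ be such that $A'\colon\ell_2^d\to X$, $A'e_i=y_i$, is a contraction. Choose $f_i\in Y^*$ with $\sum_i\norm{f_i}^2\le1$ and $\sum_if_i(Ry_i)=(\sum_i\norm{Ry_i}^2)^{1/2}$. Put $B'=(f_i)_{i\le d}$, so that $\pi_2(B')\le1$. Choose an isometry $U$ of $\ell_2^d$ with $UB'RA'\ge0$. Then \eqref{eq:variation}, applied to $W'=vA'UB'$, gives
\[
 v\Big(\sum_i\norm{Ry_i}^2\Big)^{1/2}\le v\tr(UB'RA')\le\det(I+vUB'RA')\le110.
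\]
Therefore $\pi_2(R)\le110\sigma$.

It remains to reduce the rank of $TWR$. Write $W=uAB$ with a test pair $(A,B)$. Factor $R=R_2R_1$ through a Hilbert space, with $\norm{R_2}\le1$ and $\pi_2(R_1)\le110\sigma$. We have
\[
 a_n(TA)\le x_n(T)\le\sigma/\sqrt n,\qquad a_n(BR_2)\le1/\sqrt n.
\]
Multiplicativity of the approximation numbers gives $a_{2n-1}(TWR_2)\le u\sigma/n=1$. Choose $G$ with $\rank G\le2n$ and $\norm{TWR_2-G}\le2$, and put $F=GR_1$. Then $T-F=R+(TWR_2-G)R_1$, so $\pi_2(T-F)\le330\sigma$.
\end{proof}

\begin{lemma}\label{lem:dyadic}
Suppose that $\z$ satisfies \eqref{eq:H}. For $T\in\Lop(X,Y)$, the following are equivalent:
\begin{enumerate}
\item[(a)] $T\in\W_\z(X,Y)$;
\item[(b)] $T\in\Pi_2$ and $(n^{-1/2}a_n(T\mid\Pi_2))_n\in\z$;
\item[(c)] $T=\sum_{k\ge0}T_k$ with $\rank T_k=O(2^k)$ and $(2^{k/2}\pi_2(T_k))_k\in\cc$.
\end{enumerate}
By \eqref{eq:H}, every series as in \textup{(c)} converges absolutely in $\Pi_2$.
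\end{lemma}
\begin{proof}
The second condition in (b) means that $(2^{k/2}a_{2^k}(T\mid\Pi_2))_k\in\cc$. If (a) holds, then $c=(2^kx_{2^k}(T))_k\in\cc$. Lemma~\ref{lem:approx}(b) with $n=2^k$ yields
\[
 2^{k/2}a_{2^{k+2}}(T\mid\Pi_2)\le660\sum_{l\ge0}2^{-l/2}c_{k+l},
\]
and (b) follows from \eqref{eq:H}.

Given (b), choose $F_k$ with $\rank F_k<2^k$ and $\pi_2(T-F_k)\le2a_{2^k}(T\mid\Pi_2)$. Then $T_k=F_k-F_{k-1}$, with $F_{-1}=0$, satisfies (c).

Given (c), put $c_k=2^{k/2}\pi_2(T_k)$ and choose $r\in\N$ with $\rank\sum_{l<k}T_l\le2^{k+r}$ for all $k$. By \eqref{eq:basic},
\[
 2^kx_{2^{k+r+1}}(T)\le2^kx_{2^k}\Big(\sum_{l\ge k}T_l\Big)\le\sum_{l\ge0}2^{-l/2}c_{k+l},
\]
and \eqref{eq:H} gives (a).
\end{proof}

Now let $\z$ be arbitrary. A sequence $(F_k)_{k\ge0}$ in $\mathcal F(X,Y)$ is \emph{admissible} for $T\in\W_\z(X,Y)$ if
\[
 \rank F_k=O(2^k)\qquad\text{and}\qquad(\kappa_{2^k}(T-F_k))_{k\ge0}\in\cc.
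\]
Such sequences exist: Lemma~\ref{lem:approx}(a) with $n=2^k$ gives $F_k$ with $\kappa_{2^k}(T-F_k)\le90\cdot2^kx_{2^k}(T)$. We always set $F_{-1}=0$.

\begin{lemma}\label{lem:trace}
Let $\theta$ be a shift-invariant functional on $\cc$. The formula
\[
 \tau^\theta_X(T)=\theta\big((\tr F_k-\tr F_{k-1})_{k\ge0}\big),\qquad(F_k)\text{ admissible for }T,
\]
defines a trace on $\W_\z$, and $\tau^\theta_{\ell_2}(D_c)=\theta(c)$ for all $c\in\cc$.
\end{lemma}
\begin{proof}
We have $\kappa_m(S+T)\le2\kappa_m(S)+2\kappa_m(T)$ and $\kappa_{rm}\le r\kappa_m$. By \eqref{eq:weylsum} and \eqref{eq:complex}, $|\tr G|\le C\kappa_m(G)$ whenever $\rank G\le m$. Hence, for $k\ge1$,
\[
 |\tr(F_k-F_{k-1})|\le C\big(\kappa_{2^k}(T-F_k)+\kappa_{2^{k-1}}(T-F_{k-1})\big),
\]
so the argument of $\theta$ lies in $\cc$. If $(F_k')$ is another admissible sequence for $T$, the same estimates give $b=(\tr F_k-\tr F_k')_k\in\cc$. The two arguments of $\theta$ then differ by $b-S_+b$. Thus $\tau^\theta$ is well defined.

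A linear combination of admissible sequences is admissible for the corresponding combination of operators, so $\tau_X^\theta$ is linear. If $(F_k)$ is admissible for $A\in\W_\z(X,Y)$ and $B\in\Lop(Y,X)$, then $(BF_k)$ and $(F_kB)$ are admissible for $BA$ and $AB$. Since $\tr BF_k=\tr F_kB$, the family $\tau^\theta$ is a trace. Finally, the truncations $F_k$ of $D_c$ to the coordinates $n<2^{k+1}$ are admissible, and $\tr F_k-\tr F_{k-1}=c_k$.
\end{proof}

\begin{lemma}\label{lem:spectral}
If $\z$ is logarithmically closed, then $\tau^\theta$ is given by \eqref{eq:spectral}.
\end{lemma}
\begin{proof}
By \eqref{eq:complex}, the complexification of an admissible sequence is admissible. Complexifying $\theta$ and taking real parts therefore reduces the lemma to $\K=\C$. It suffices to find, for $T\in\W_\z(X)$, an admissible sequence with
\begin{equation}\label{eq:goal}
 \Big(\tr F_k-\sum_{j<2^{k+1}}\lambda_j(T)\Big)_{k\ge0}\in\cc.
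\end{equation}
If $T$ has finite rank, take $F_k=T$. Otherwise $y_j=x_j(T)+|\lambda_j(T)|$ is positive and nonincreasing, and $y\in\z$ by \eqref{eq:weyl}. Put
\[
 L_n=n+\sum_{j\le n}\log(y_j/y_n).
\]
By \cite[Section~3]{SZ}, the sequence $\mathbf Sy=(y_nL_n/n)_n$ is nonincreasing, and
\[
 \prod_{n\le m}(\mathbf Sy)_n\le\prod_{n\le m}4y_{\lceil n/2\rceil}\qquad(m\in\N).
\]
Thus $\mathbf Sy\in\z$. So \eqref{eq:goal} follows once we prove, for the operator $F$ of Lemma~\ref{lem:approx}(a), that
\begin{equation}\label{eq:compare}
 \Big|\tr F-\sum_{j<2n}\lambda_j(T)\Big|\le Cy_nL_n
\end{equation}
with an absolute constant $C$.

Write $L=L_n$, $R=T-F$ and $Q_z=R+zF=(1-z)R+zT$ for $|z|\le1$. Each $Q_z$ is a finite-rank perturbation of $T$, hence a Riesz operator. Put $\omega_j=\sqrt{n/j}\,y_j/y_n$ for $j\le n$ and $\omega_j=1$ for $j>n$. Then $\omega_j\ge1$ and $\sum_j\log\omega_j\le L$. Also $x_j(R)\le45y_n\omega_j$ and $x_j(T)\le y_n\omega_j$, so $x_j(Q_z)\le91y_n\omega_{\lceil j/2\rceil}$. With $t_0=91\sqrt{2e}\,y_n$, inequality \eqref{eq:weyl} gives
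\[
 \prod_{j\le m}|\lambda_j(Q_z)|\le t_0^me^{4L}\qquad(m\in\N,\ |z|\le1).
\]
Choose $t\in[et_0,3t_0]$ so that no eigenvalue of $R$ has modulus $t$. For a Riesz operator $Q$, let
\begin{gather*}
 N(Q)=\sum_j\log^+\frac{|\lambda_j(Q)|}t,\qquad\nu(Q)=\#\{j:|\lambda_j(Q)|>t\},\\
 \chi(Q)=\sum_{j\le\nu(Q)}\lambda_j(Q).
\end{gather*}
The last estimate shows that $N(Q_z)\le4L$ and $\nu(Q_z)\le4L$ for $|z|\le1$.

Consider the perturbation determinant
\[
 d(z,w)=\det\big(I-zw(tI-wR)^{-1}F\big).
\]
It is meromorphic in $w$ and equals $1-zwt^{-1}\tr F+O(w^2)$ near $w=0$. By the Weinstein--Aronszajn formula \cite[Chapter~IV, \S6]{Kato}, its order at $w=t/\lambda$ is the algebraic multiplicity of $\lambda$ for $Q_z$ minus that for $R$. Let $\mathsf m$ be normalized Lebesgue measure on the unit circle. Jensen's formula gives
\begin{equation}\label{eq:jensen}
 \int\log|d(z,w)|\,d\mathsf m(w)=N(Q_z)-N(R)\in[-4L,4L].
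\end{equation}

For $|w|=1$, the function $d(\cdot,w)$ is a polynomial $\prod_{i\le2n}(1-\alpha_iz)$. Hence
\[
 \log^+|d(1,w)|\le2n\log2+\sum_i\log^+|\alpha_i|=2n\log2+\int\log|d(z,w)|\,d\mathsf m(z).
\]
The function $\log|d|$ is bounded above on the torus. So we may integrate in $w$ and exchange the integrals. Using \eqref{eq:jensen} and $|\log r|=2\log^+r-\log r$, we obtain
\begin{equation}\label{eq:L1}
 \int\big|\log|d(1,w)|\big|\,d\mathsf m(w)\le2(2n\log2+4L)+4L\le15L.
\end{equation}

Let $f$ be meromorphic near the closed unit disc, with $f(0)=1$, and with zeros $a$ and poles $b$ in the open disc. Differentiating the Poisson--Jensen formula at the origin gives
\[
 f'(0)=2\int\bar w\log|f(w)|\,d\mathsf m(w)-\sum_a(a^{-1}-\bar a)+\sum_b(b^{-1}-\bar b).
\]
For $f=d(1,\cdot)$, this and \eqref{eq:L1} yield
\[
 |\tr F-\chi(T)+\chi(R)|\le t\big(\nu(T)+\nu(R)+30L\big)\le38\,tL.
\]
By \eqref{eq:weylsum}, Lemma~\ref{lem:approx}(a) and $\nu(R)\le4L$, we have $|\chi(R)|\le Cy_nL$. Since $|\lambda_n(T)|<t$, we also have $|\chi(T)-\sum_{j<2n}\lambda_j(T)|\le2nt$. As $t\le Cy_n$ and $n\le L$, this proves \eqref{eq:compare}.
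\end{proof}

\begin{lemma}\label{lem:unique}
Suppose that $\z$ satisfies \eqref{eq:H}. For every $T\in\W_\z(X)$ there is a diagonal operator $T'\in\W_\z(\ell_2)$ such that $\tau_X(T)=\tau_{\ell_2}(T')$ for all traces $\tau$ on $\W_\z$.
\end{lemma}
\begin{proof}
Write $T=\sum_kT_k$ as in Lemma~\ref{lem:dyadic}(c), and put $c_k=2^{k/2}\pi_2(T_k)$.

We first choose the Euclidean spaces. For a prime $p$, the group $\Gamma=SL_3(\mathbb Z)$ acts doubly transitively on the projective plane over the field with $p$ elements. The $\K$-valued functions on this plane with sum zero therefore carry an absolutely irreducible isometric representation of dimension $p^2+p$. By the prime number theorem, for sufficiently large $a$ there are primes $p_k\in(a2^{k/2},a2^{(k+1)/2}]$ for all $k\ge0$. We obtain absolutely irreducible representations $\rho_k$ of $\Gamma$ on Euclidean spaces $H_k$, whose dimensions $d_k$ are distinct and satisfy
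\[
 \rank T_k\le d_k\le C2^k.
\]
Let $Z=(\bigoplus_kH_k)_{\ell_1}$, with coordinate embeddings $\iota_k$.

We claim that every block matrix $N_{kl}\colon H_l\to H_k$ with
\begin{equation}\label{eq:blocks}
 \sup_l\hs{N_{kl}}\le C2^{-k/2}c_k\qquad(k\ge0)
\end{equation}
defines an operator in $\W_\z(Z)$. Fix $k$, and take singular value decompositions $N_{kl}=\sum_is_{li}\langle\cdot,u_{li}\rangle v_{li}$. The $k$-th row $N_k\colon Z\to H_k$ is the composition of two maps:
\begin{align*}
 Z\to\ell_1,&\quad(z_l)_l\mapsto(s_{li}\langle z_l,u_{li}\rangle)_{l,i},\\
 \ell_1\to H_k,&\quad e_{li}\mapsto v_{li}.
\end{align*}
The first has norm at most $\sup_l\hs{N_{kl}}$ by the Cauchy--Schwarz inequality. The second has $2$-summing norm at most $K_G$. Thus $2^{k/2}\pi_2(N_k)\le Cc_k$, and $\sum_k\iota_kN_k\in\W_\z(Z)$ by Lemma~\ref{lem:dyadic}. This proves the claim.

Factor $T_k=B_kA_k$ through $H_k$, with $\norm{B_k}\le1$ and $\pi_2(A_k)\le\pi_2(T_k)$. The operator $B\colon Z\to X$, $B(z_k)_k=\sum_kB_kz_k$, is a contraction. By Lemma~\ref{lem:dyadic}, $A=\sum_k\iota_kA_k$ belongs to $\W_\z(X,Z)$. Since $T=BA$, every trace satisfies
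\[
 \tau_X(T)=\tau_Z(M),\qquad M=AB.
\]
The blocks $M_{kl}=A_kB_l$ satisfy $\hs{M_{kl}}\le2^{-k/2}c_k$. Put $\gamma_k=d_k^{-1}\tr M_{kk}$ and $\Lambda=\bigoplus_k\gamma_kI_{H_k}$. The block $\gamma_kI_{H_k}$ is the orthogonal projection of $M_{kk}$ onto the scalars. Hence both $\Lambda$ and $M^0=M-\Lambda$ satisfy \eqref{eq:blocks}, and the diagonal blocks of $M^0$ have trace zero.

The group $\Gamma$ has property (T) \cite[Chapter~1]{BHV}. Thus there are a finite set $\Sigma\subset\Gamma$ and $\varepsilon>0$ such that
\[
 \max_{g\in\Sigma}\norm{\rho(g)v-v}\ge\varepsilon\norm v
\]
for every vector $v$ in every unitary representation $\rho$ without nonzero invariant vectors. By complexification, the same holds for orthogonal representations. This says that the adjoint of the map $(v^g)_{g\in\Sigma}\mapsto\sum_g(\rho(g)v^g-v^g)$ is bounded below by $\varepsilon$. So each $v$ can be written as
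\[
 v=\sum_{g\in\Sigma}(\rho(g)v^g-v^g),\qquad\norm{v^g}\le\varepsilon^{-1}\norm v.
\]

Apply this to $v=M^0_{kl}$ and the representation $V\mapsto\rho_k(g)V\rho_l(g)^{-1}$ on the Hilbert--Schmidt operators from $H_l$ to $H_k$. For $k=l$, restrict the representation to the operators of trace zero. By Schur's lemma, there are no nonzero invariant vectors in either case. We obtain blocks $N^g_{kl}$ with
\[
 M^0_{kl}=\sum_{g\in\Sigma}\big(\rho_k(g)N^g_{kl}\rho_l(g)^{-1}-N^g_{kl}\big),\qquad\hs{N^g_{kl}}\le\varepsilon^{-1}\hs{M^0_{kl}}.
\]
By the claim, these blocks define operators $N^g\in\W_\z(Z)$. With the invertible isometries $U_g=\bigoplus_k\rho_k(g)$ of $Z$, we have
\[
 M-\Lambda=\sum_{g\in\Sigma}(U_gN^gU_g^{-1}-N^g).
\]
Therefore $\tau_Z(M)=\tau_Z(\Lambda)$.

Finally, let $H=(\bigoplus_kH_k)_{\ell_2}$, which we identify with $\ell_2$, and let $J\colon Z\to H$ be the inclusion. Since $\pi_2(\gamma_kI_{H_k})\le2^{-k/2}c_k$, Lemma~\ref{lem:dyadic} shows that the diagonal matrix of $\Lambda$ defines an operator $\Lambda'\in\W_\z(H,Z)$. Then $\Lambda=\Lambda'J$, so $\tau_Z(\Lambda)=\tau_H(J\Lambda')$. Take $T'=J\Lambda'$.
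\end{proof}

The last lemma is a variant of the constructions in \cite{Gluskin,Szarek}. We prove it in the form we need.

\begin{lemma}\label{lem:rigid}
Let $0<\eta<1$. For all sufficiently large $n$, there is a norm on $\K^n$ such that the resulting space $E$ satisfies
\[
 \hs{U-n^{-1}(\tr U)I}\le\eta\sqrt n\,\norm U_{\Lop(E)}\qquad(U\in\Lop(E)).
\]
Here $\hs\cdot$ refers to the standard Euclidean norm $|\cdot|$ on $\K^n$.
\end{lemma}
\begin{proof}
Put $\delta=\eta/12$ and $m=n^3$. Let $g_1,\ldots,g_m$ be independent standard Gaussian vectors in $\K^n$, scaled so that $\mathbb E|g_i|^2=1$. The unit ball $K$ of $E$ will be the absolutely convex hull of the $g_i$ and the Euclidean ball of radius $\delta$. The event $\Omega=\{\max_i|g_i|\le2\}$ has probability tending to $1$.

Let $\mathcal B$ be the set of matrices $U$ with Euclidean operator norm at most $2/\delta$ and with $\hs{U-n^{-1}(\tr U)I}\ge\eta\sqrt n$. It contains a $\delta/2$-net, for the Euclidean operator norm, of cardinality at most $e^{C(\delta)n^2}$. If $\Omega$ occurs and the conclusion fails, then some element of $\mathcal B$ maps $K$ into $K$. Hence some $U$ in the net satisfies $Ug_i\in2K$ for all $i$. It is therefore enough to show, for large $n$ and each fixed $U\in\mathcal B$, that
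\begin{equation}\label{eq:prob}
 \mathbb P\big(\Omega\cap\{Ug_i\in2K\text{ for all }i\}\big)\le2^{-m}.
\end{equation}

A matrix of trace zero has zero diagonal in some orthonormal basis. Take such a basis for $U-n^{-1}(\tr U)I$ and average over its coordinate projections. This gives an orthogonal projection $P$ for which $V=(I-P)UP$ satisfies $\hs V^2\ge\eta^2n/4$. Condition on the vectors $h_j=(I-P)g_j$; we may assume that all $|h_j|\le2$. The vectors $y_i=Vg_i$ are independent of each other and of the $h_j$. If $Ug_i\in2K$, then taking the inner product with $y_i$ gives
\begin{equation}\label{eq:event}
 |y_i|^2-2\delta|y_i|\le|\langle Uh_i,y_i\rangle|+2\max_j|\langle h_j,y_i\rangle|.
\end{equation}

The $m+1$ inner products on the right are centred Gaussian variables with variance at most $C(\delta)/n$. So the right side is at most $3n^{-1/4}$ with probability $1-o(1)$. The variable $|y_i|^2$ has mean at least $\eta^2/4$ and variance at most $C(\delta)/n$. So $|y_i|\ge\eta/3$ with probability $1-o(1)$, and then the left side is at least $\eta^2/18$. These estimates are uniform in $U$ and the $h_j$. For large $n$, the $m$ conditionally independent events \eqref{eq:event} thus have probability at most $1/2$ each. This proves \eqref{eq:prob}.
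\end{proof}

\section{Proof of Theorem A}
\begin{proof}
For $\z=\ell_{1,\infty}$ we have $\cc=\ell_\infty$, so \eqref{eq:H} holds. This ideal is logarithmically closed because $(n!)^{-1/n}\le e/n$. By Lemmas~\ref{lem:trace} and~\ref{lem:spectral}, formula \eqref{eq:spectral} defines the trace $\tau^\theta$ for every shift-invariant $\theta$, and $\theta(c)=\tau^\theta_{\ell_2}(D_c)$.

Conversely, let $\tau$ be a trace on $\W$, and put $\theta(c)=\tau_{\ell_2}(D_c)$. By Pietsch's correspondence \eqref{eq:corr}, $\theta$ is shift-invariant and $\tau$ agrees with $\tau^\theta$ on $\ell_2$. By Lemma~\ref{lem:unique}, they agree on every Banach space.

Inequalities \eqref{eq:weyl} and \eqref{eq:complex} give $|\mu_n(T)|\le C\norm T_\W/n$. Hence
\begin{equation}\label{eq:blocksum}
 \sum_{n\in I_k}|\mu_n(T)|\le C\norm T_\W\qquad(k\ge0).
\end{equation}
Together with $\norm{D_c}_\W\le2\norm c_\infty$, this shows that $\tau$ is bounded if and only if $\theta$ is.

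A sequence $c\in\ell_\infty$ is annihilated by all shift-invariant functionals if and only if $c\in(I-S_+)\ell_\infty$. This means that the partial sums of $c$ are bounded. Finitely supported sequences have this property, so every trace on $\W$ is singular. The last assertion of the theorem follows by applying the same criterion to $c_k=\sum_{n\in I_k}(\mu_n(T)-a/n)$ and using \eqref{eq:blocksum}.
\end{proof}

\section{Proof of Theorem B}
\begin{proof}
Let $\tau$ be a trace on $\W_\z(\ell_2)$, and define $\theta$ by \eqref{eq:corr}. By Lemma~\ref{lem:trace} and Pietsch's correspondence, $\tau^\theta$ extends $\tau$. This proves (i). Part (iii) is Lemma~\ref{lem:spectral}, and (iv) follows from Lemmas~\ref{lem:dyadic} and~\ref{lem:unique}.

We turn to (ii). Suppose that $\xi\in\z$ is nonnegative and nonincreasing, and that its sequence of arithmetic means is not in $\z$. Put $c_k=2^k\xi_{2^k}$. Since $\sum_{l\le k}c_l\ge\sum_{j\le2^k}\xi_j$, the sequence of partial sums of $c$ is not in $\cc$. So $c\notin(I-S_+)\cc$, and some shift-invariant $\theta$ has $\theta(c)\ne0$. Then $\tau^\theta\ne0$.

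Now let $\z$ be stable under arithmetic means, and let $0\ne T\in\W_\z(X)$. We use the self-similar operator from \cite[Theorems~A and~B]{NPS}. Put $w_i=2^{-k}$ for $i\in I_k$, so that $w_i\le\min\{1,2/i\}$. Define $\widetilde T$ on $c_0(X)$ by $\widetilde T(y_i)_i=(w_iTy_i)_i$.

Fix $n$, and put $t=3\kappa_n(T)/n$ and $m_i=\#\{j:w_ix_j(T)\ge t\}$. The inequality $w_ix_j(T)\ge t$ forces $j<n$ and $i\le2x_j(T)/t$. Hence
\[
 \sum_im_i\le2\kappa_n(T)/t<n.
\]
Let $A=(A_i)_i\colon\ell_2\to c_0(X)$ be a contraction. Each $w_iTA_i$ is within distance $t$ of an operator of rank at most $m_i$, so $a_n(\widetilde TA)\le t$. Thus $x_n(\widetilde T)\le3\kappa_n(T)/n$, and $\widetilde T\in\W_\z$.

Splitting the indices into $\{1\}$, the even ones and the remaining odd ones shows that $\widetilde T$ is similar to $T\oplus\frac12\widetilde T\oplus\frac12\widetilde T$. Every trace therefore satisfies $\tau(\widetilde T)=\tau_X(T)+\tau(\widetilde T)$, so $\tau_X(T)=0$. This proves (ii).

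Finally, let $\z=\ell_{p,q}$. It is a quasi-Banach ideal, hence logarithmically closed, and $\cc=\{c:(2^{k(1/p-1)}c_k)_k\in\ell_q\}$. The $l$-th power of the backward shift has norm at most $2^{l(1-1/p)}$ on this space. So \eqref{eq:H} holds for $p<2$, and (iii) and (iv) apply. For $p>1$, Hardy's inequality shows that $\z$ is stable under arithmetic means. By (i) and (ii), neither $\W_\z$ nor $\W_\z(\ell_2)$ then has a nonzero trace. These two ranges cover all $p$.
\end{proof}

\section{Proof of Theorem C}
\begin{proof}
Fix a free ultrafilter $\mathcal U$ on $\N$, and put $n_0=2$. For $k\ge1$, define recursively $L_k=n_{k-1}^k$ and choose
\[
 n_k\ge L_k+4\sum_{i<k}in_i
\]
so large that Lemma~\ref{lem:rigid} provides an $n_k$-dimensional space $E_k$ with $\eta=L_k^{-k}$.

(i) Call a sequence of scalars or operators \emph{moderate} if its norms are $O(L_k^p)$ for some $p$. Call a moderate sequence \emph{negligible} if its norms, multiplied by $L_k^p$, tend to $0$ along $\mathcal U$ for every $p$. The moderate scalar sequences modulo the negligible ones form a field $\mathbb F\supset\K$. Indeed, a moderate sequence that is not negligible has modulus at least $L_k^{-p}$ on a set in $\mathcal U$, for some $p$, and can be inverted there.

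For moderate sequences $A=(A_k\colon E_k\to X)$ and $B=(B_k\colon X\to E_k)$, let $\langle B,A\rangle\in\mathbb F$ be the class of $(n_k^{-1}\tr B_kA_k)_k$. Define
\[
 \Phi(X)=\{A\}\big/\{A:\langle B,A\rangle=0\text{ for all }B\}.
\]
This is a vector space over $\mathbb F$. A moderate sequence $G=(G_k\colon X\to Y)$ induces, by composition, an $\mathbb F$-linear map $\Phi(G)\colon\Phi(X)\to\Phi(Y)$. The assignment $G\mapsto\Phi(G)$ is linear, respects composition and annihilates negligible sequences. We claim that
\begin{equation}\label{eq:rank}
 \rank G_k\le\varrho n_k\text{ for all }k\quad\Longrightarrow\quad\rank_{\mathbb F}\Phi(G)\le\varrho.
\end{equation}

Suppose that $\Phi(G)$ has rank at least $r$. The functionals $\langle B,\cdot\rangle$ form a vector space separating the points of $\Phi(Y)$. So there are $A^1,\ldots,A^r$ and $B^1,\ldots,B^r$ with $\langle B^i,GA^j\rangle=\delta_{ij}$. Consider the block matrix $(B^i_kG_kA^j_k)_{i,j\le r}$, which has size $rn_k$ and rank at most $\varrho n_k$. By the choice of $E_k$, its Hilbert--Schmidt distance from the identity is $o(\sqrt{n_k})$ along $\mathcal U$. If $r>\varrho$, this distance is at least $\sqrt{(r-\varrho)n_k}$, a contradiction. This proves \eqref{eq:rank}.

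The range of any $A_k\colon E_k\to\ell_2$ lies in the sum of two orthogonal subspaces of dimension at most $2n_k/3$. Applying \eqref{eq:rank} to the corresponding orthogonal projections gives $\Phi(\ell_2)=0$.

Let $\z$ consist of those $\xi\in c_0$ for which there is $m\in\N$ such that
\[
 \xi^*_{mn_k}=O(n_k^{-p})\quad(k\to\infty)\qquad\text{for every }p.
\]
This is a sequence ideal. It is logarithmically closed, because the geometric mean of $\xi_1^*,\ldots,\xi^*_{2mn_k}$ is at most $(\xi_1^*\xi^*_{mn_k})^{1/2}$.

Let $T\in\W_\z(X,Y)$, regarded as a constant sequence. Lemma~\ref{lem:approx}(a), with $n=mn_k$ and $j=1$, gives operators $F_k$ of rank at most $2mn_k$ such that $(T-F_k)_k$ is negligible. By \eqref{eq:rank}, $\Phi(T)$ has finite rank. Choose a $\K$-linear map $\psi\colon\mathbb F\to\K$ taking the value $1$ at the nonzero class $\epsilon$ of $(L_k^{-1})_k$. Then
\[
 \tau_X(T)=\psi\big(\tr_{\mathbb F}\Phi(T)\big)
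\]
is a trace on $\W_\z$ that vanishes on $\ell_2$.

To see that $\tau\ne0$, take $X=(\bigoplus_kE_k)_{\ell_2}$ and $T=\bigoplus_kL_k^{-1}I_{E_k}$. Since $a_{2n_k}(T)\le L_{k+1}^{-1}=n_k^{-k-1}$, we have $T\in\W_\z(X)$. Let $P=(P_k)_k$ be the sequence of coordinate projections. Then $\Phi(P)$ is an idempotent of rank at most one, by \eqref{eq:rank}. It is nonzero, as one sees by pairing the coordinate embeddings with the coordinate maps $X\to E_k$. The operator $T-L_k^{-1}P_k$ is the sum of an operator of norm at most $L_k^{-1}+\norm T$ and rank at most $n_k/4$, and an operator of norm at most $L_{k+1}^{-1}$. Hence $\Phi(T)=\epsilon\,\Phi(P)$, and $\tau_X(T)=1$.

(ii) Repeat the construction with bounded sequences $A$, $B$, $G$ and the scalar pairing $\langle B,A\rangle=\lim_{\mathcal U}n_k^{-1}\tr B_kA_k$. Give the quotient space the norm
\[
 \norm A=\sup\{|\langle B,A\rangle|:\sup_k\norm{B_k}\le1\},
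\]
and let $\Phi_0(X)$ be its completion. Then $\norm{\Phi_0(G)}\le\lim_{\mathcal U}\norm{G_k}$. The proof of \eqref{eq:rank} applies on the dense quotient space, so \eqref{eq:rank} holds for $\Phi_0$, and again $\Phi_0(\ell_2)=0$.

For $T\in\A_{1,\infty}(X,Y)$, put $\alpha=\sup_nna_n(T)$. Choose $K_k$ with $\rank K_k\le n_k/4$ and $n_k\norm{T-K_k}\le5\alpha$, and define
\[
 \widehat T=\Phi_0\big((n_k(T-K_k))_k\big).
\]
By \eqref{eq:rank} with $\varrho=3/4$, the same operator results from any $K_k'$ of rank at most $n_k/2$ for which $n_k(T-K_k')$ is bounded. Hence $T\mapsto\widehat T$ is linear, and $\widehat{VTU}=\Phi_0(V)\widehat T\Phi_0(U)$ for bounded operators $U$ and $V$.

For $j\in\N$, choose $F_k$ with $\rank F_k\le jn_k$ and $n_k\norm{T-F_k}\le\alpha/j$. By \eqref{eq:rank}, the operator $\Phi_0((n_k(F_k-K_k))_k)$ has rank at most $j$. Thus $a_{j+1}(\widehat T)\le\alpha/j$, and so $\norm{\widehat T}_\W\le5\alpha$. Let $\theta$ be a Banach limit, and put
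\[
 \tau_X(T)=\tau^\theta_{\Phi_0(X)}(\widehat T).
\]
By Theorem~\ref{thm:A}, this is a trace on $\A_{1,\infty}$ with the required bound. It vanishes on $\ell_2$.

Let $X$ be the $\ell_2$-sum of copies $E_{k,j}$ of $E_k$, for $1\le j\le k$. Let $T$ act on $E_{k,j}$ as multiplication by $1/(jn_k)$. These numbers decrease in the lexicographic order. The blocks up to and including $E_{k,j}$ have total dimension at most $(j+\frac14)n_k$. Hence $a_n(T)\le2/n$.

Let $Q_j$ be the image under $\Phi_0$ of the sequence of projections onto $E_{k,j}$, taken to be zero for $k<j$. As in (i), the $Q_j$ are idempotents of rank one, and $Q_iQ_j=0$ for $i\ne j$. Taking for $K_k$ the part of $T$ on the blocks with first index less than $k$, we find
\[
 \Big\lVert\widehat T-\sum_{j\le r}j^{-1}Q_j\Big\rVert\le\frac1{r+1}\qquad(r\in\N).
\]
It follows that $\mu_j(\widehat T)=1/j$ for all $j$. By \eqref{eq:spectral}, $\tau_X(T)=\log2\ne0$.

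In both (i) and (ii), the operator $T$ has the same nonzero eigenvalues, with the same multiplicities, as a diagonal operator on $\ell_2$ belonging to the same ideal. The trace vanishes at that diagonal operator and not at $T$, so it is not spectral.
\end{proof}

\end{document}
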